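# Hitting times for homogeneous flows: sharp Borel–Cantelli laws and non-spherical targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelmer and Yu proved a logarithm law for the time a flow on $\Gamma\backslash G$ takes to hit monotone spherical targets, when $G$ has property (T) or real rank one. We strengthen it to a strong Borel–Cantelli theorem with a power saving, valid for arbitrary sequences of spherical targets even when correlations are not summable. The result also holds, with no congruence assumption, whenever $G$ has no factor $\mathfrak{su}(n,1)$. We then prove the logarithm law for non-spherical targets of unipotent flows, including metric balls.

## 1. Introduction

Let $G$ be a connected semisimple linear Lie group without compact factors, $\Gamma$ an irreducible lattice, and $\mu$ the invariant probability measure on $X=\Gamma\backslash G$. Distances on $X$ come from a left-invariant Riemannian metric on $G$. Fix a maximal compact subgroup $K$. A measurable set is *spherical* if it is right $K$-invariant. For spherical sets linearity is no restriction, since a finite centre lies in $K$.

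Let $(h_t)$ be an unbounded one-parameter subgroup, and put $\tau_B(x)=\min\{j\ge1: xh_j\in B\}$. A family $(B_t)$ is *monotone* if it decreases and $0<\mu(B_t)\to0$. It obeys the *logarithm law* if
$$\lim_{t\to\infty}\frac{\log\tau_{B_t}(x)}{-\log\mu(B_t)}=1\quad\text{for a.e. }x.$$
The flow is *quasi-unipotent* if $h_t=u_tc_t$, where $u_t$ is unipotent and $c_t$ is a commuting bounded one-parameter group. Otherwise $\|\mathrm{Ad}\,h_t\|$ grows exponentially.

### Known results

Building on [GK, Ke], Kelmer and Yu [KY, Theorem 1.1] proved the logarithm law for monotone spherical families when $G$ has property (T) or real rank one. For other groups, their treatment of unipotent flows in factors without property (T) assumes the congruence subgroup conjecture. For $\mathrm{SL}_2(\mathbb R)$ factors it also assumes the Selberg–Ramanujan conjecture.

They proved the strong Borel–Cantelli property for all spherical sequences when correlations are summable. This excludes the horocycle flow and the elementary unipotent flows in $\mathrm{SL}_n(\mathbb R)$. For $\mathrm{SO}(d,1)$, $d\ge3$, and $\mathrm{SU}(n,1)$, $n\ge2$, [Ke, KY] prove the strong property when $j\mu(B_j)$ is bounded, and the weak property for monotone sequences.

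Non-spherical targets have been treated for exponentially mixing flows [Ga, Ke, KO]. Later work on unipotent flows [MP, MSY] gives limit laws for cusp excursions. To my knowledge, the logarithm law for balls in $X$ was open even for the horocycle flow.

### New results

Call the flow **exceptional** if $G$ has real rank at least two, the flow is quasi-unipotent, and $u_t$ projects non-trivially only to simple factors with Lie algebra $\mathfrak{su}(n,1)$, $n\ge1$. No flow covered by [KY, Theorem 1.1] is exceptional.

For sets $B_j$ and finite $I\subset\mathbb N$, write
$$\mu_j=\mu(B_j),\qquad E_I=\sum_{j\in I}\mu_j,\qquad N_I(x)=\#\{j\in I:xh_j\in B_j\}.$$

**Theorem A.** *Suppose the flow is not exceptional. There are $C,\delta>0$ such that, for all spherical sets $B_j$ and all finite $I$ with $E_I\ge1$,*
$$\|N_I-E_I\|_1\le CE_I^{1-\delta}.\tag{1}$$
*Consequently:*

*(a) If $\sum\mu_j=\infty$, then $N_{[1,n]}(x)=E_{[1,n]}+O_x(E_{[1,n]}^{1-\delta/4})$ for a.e. $x$.*

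*(b) For spherical $B$ of positive measure and $s\ge1$, we have $\mu\{\mu(B)\tau_B\notin[1/s,s]\}\ll s^{-\delta}$. For every monotone spherical family and a.e. $x$, as $t\to\infty$,*
$$\log\tau_{B_t}(x)=\log\frac1{\mu(B_t)}+O\Big(\log\log\frac1{\mu(B_t)}\Big).$$

**Theorem B.** *Let $h_t=u_tc_t$ be quasi-unipotent and not exceptional. By Jacobson–Morozov, extend $u_t$ to a homomorphism $\mathrm{SL}_2(\mathbb R)\to G$ centralized by $c_t$. The logarithm law holds for:*

*(a) every monotone family invariant under the image of the circle $\mathrm{SO}(2)$;*

*(b) the $r$-neighbourhoods $Z_r$, as $r\to0$, of any non-empty compact subset $Z$ of a $C^1$ hypersurface transverse to the orbits of $u_t$.*

**Theorem C.** *Suppose $G$ has real rank one or has no factor $\mathfrak{su}(n,1)$ with $n\ge2$. For every unbounded flow, every $x_0\in X$ and a.e. $x$,*
$$\lim_{r\to0}\frac{\log\tau_{B(x_0,r)}(x)}{-\log r}=\dim G.$$

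Theorem C includes all irreducible lattices in $\mathrm{SL}_2(\mathbb R)^a\times\mathrm{SL}_2(\mathbb C)^b$. Section 7 shows that transversality cannot be dropped from Theorem B. I do not prove Theorems A and B for exceptional flows.

## 2. Spectral preliminaries

Write $\pi(g)f(x)=f(xg)$, and let $L^2_0$ be the functions of mean zero. For a simple factor $G_1$, let $K_1$ be its maximal compact subgroup, $\mathfrak a^+$ a Weyl chamber, and $\lambda$ the highest restricted root. The Cartan projection of $g\in G_1$ is the $W\in\mathfrak a^+$ with $g\in K_1\exp(W)K_1$. We use the following published facts.

**(F1) Strong spectral gap** [KM; KS, Introduction]. For some $\eta>0$, spherical $v,w\in L^2_0$ satisfy $|\langle\pi(g)v,w\rangle|\ll\|\mathrm{Ad}\,g\|^{-\eta}\|v\|\|w\|$. The same holds for smooth vectors with Sobolev norms.

**(F2) Higher rank** [Oh]. Let $G_1$ have rank at least two, and let $\mathcal O$ be a set of pairwise strongly orthogonal, positive, non-multipliable roots. In any unitary representation without invariant vectors, $K_1$-finite unit vectors $v,w$ have matrix coefficient
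$$\ll_\varepsilon(\dim\langle K_1v\rangle\dim\langle K_1w\rangle)^{1/2}\exp\Big(-(\tfrac12-\varepsilon)\sum_{\alpha\in\mathcal O}\alpha(W)\Big).$$

**(F3) Rank one.** Let $G_1$ have rank one, and put $T=e^{\lambda(W)/2}$. Index the spherical functions $\psi_\beta(T)$ so that $\beta=0$ is trivial, $\operatorname{Re}\beta=\varrho$ is tempered, and $T^{-\beta}\le\psi_\beta(T)\ll T^{-\beta}$ uniformly on compact subsets of $[0,\varrho)$. Here $\varrho=1$ for $\mathfrak{sl}_2(\mathbb R)$, and $\varrho\ge2$ otherwise. Also $|\psi_\beta|\le\psi_{\beta'}$ when $0\le\beta'\le\operatorname{Re}\beta\le\varrho$.

- If $G_1$ has property (T), non-trivial unitary spherical representations have $\operatorname{Re}\beta\ge2$ (Kostant).
- Non-spherical irreducible unitary representations have $K_1$-finite coefficients $O(T^{-1+\varepsilon})$. This follows from the classification [BB]. Indeed, for linear groups the reducibility points have $\beta\in\mathbb Z$. A unitary Langlands quotient with $0<\beta<1$ therefore deforms unitarily to $\beta=0$, where it is trivial by Howe–Moore, so it is spherical.
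- If $G=G_1$, finitely many spherical complementary series occur in $L^2(X)$, counted with multiplicity. Their spherical vectors lie in $L^q$ for $q<2\varrho/\beta$ [KY, Proposition 3.5].

Let $\Sigma_T$ denote the average of $\pi$ over $K_1\exp(W)K_1$.

**(F4) Discrete Hardy–Littlewood inequality** [HLP, Theorem 381]. If $p,q>1$, $0<\gamma<1$ and $1/p+1/q+\gamma=2$, then $\sum_{i\ne j}|a_ib_j||i-j|^{-\gamma}\ll\|a\|_p\|b\|_q$.

### Actions of $\mathrm{SL}_2(\mathbb R)$

Let $H=\mathrm{SL}_2(\mathbb R)$ act through a non-trivial homomorphism to $G$. Put $S=\mathrm{SO}(2)$ and
$$u_t=e^{tU}=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad \bar u_t=e^{tV}=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad a_y=e^{(\log y)D}=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.$$
Let $P$ be averaging over $S$. For $g$ of operator norm $T$, the operator $\sigma_T=P\pi(g)P$ acts on $S$-invariant functions through the spherical functions $\varphi_\beta(T)$ of $H$, indexed as in (F3). We use the standard bound
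$$|\varphi_{1+i\nu}(T)|\ll T^{-1}\min\{\log T,\ |\nu|^{-1}+|\nu|^{-1/2}\}\qquad(T\ge2).\tag{2}$$

Let $\mathcal E\subset PL^2(X)$ be the spectral subspace for $\beta\in[0,1)$. By (F1), there is $\beta_0\in(0,\frac12]$ such that no parameter in $[0,\beta_0)$ occurs in $L^2_0$, either for $H$ or for a rank one factor.

**Lemma 1.** *Suppose $G$ has rank at least two and a factor $G_1$ with Lie algebra $\mathfrak{so}(d,1)$, $d\ge3$. There is a lattice $\Gamma'$ commensurable with $\Gamma$ with the following property. Under the standard map $\mathrm{SL}_2(\mathbb C)\to G_1$, the space $L^2_0(\Gamma'\backslash G)$ is a direct integral of irreducibles whose $\mathrm{SU}(2)$-finite coefficients are $O(\|g\|^{-25/16})$.*

*Proof.* By Margulis arithmeticity, we may take $\Gamma'$ to be a congruence lattice coming from a simply connected, absolutely almost simple group $\mathbf G$ over a number field $k$. Let $v$ be the place giving $G_1$. We claim that $\mathbf G$ has a $k$-subgroup isogenous to $\mathrm{Res}_{l/k}\mathrm{SL}_1(Q)$, where $Q$ is a quaternion algebra and $l$ has a complex place above $v$.

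For $d=3$, take $\mathbf G$ itself. For $d\ge4$, outside triality, $\mathbf G$ is the spin group of a quadratic form, or of a skew-hermitian form over a quaternion algebra split at $v$. Diagonalize the form and take the spin group of a summand of signature $(3,1)$ at $v$.

In the triality case, $\mathbf G$ becomes quasi-split over a quadratic extension $k'$. To see this, choose $k'$ to be a field at the finitely many places where $\mathbf G$ is not quasi-split. At the finite ones, choose it different from the field over which $\mathbf G$ becomes inner. The centre has exponent two, so local duality shows that restriction to $k'$ kills the local classes. Now apply the Hasse principle for adjoint groups [PR, Chapter 6].

Choose a Borel subgroup over $k'$ opposite to its conjugate. Their intersection is a maximal $k$-torus, and Galois permutes the three pairs $\pm\alpha$ of outer simple roots. These generate a subgroup of the required form with $l/k$ cubic. As $\mathrm{Spin}(7,1)$ is an outer form, $l$ has a complex place above $v$. This proves the claim.

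All subalgebras $\mathfrak{sl}_2(\mathbb C)$ of $\mathfrak{so}(d,1)$ are conjugate. By [BS], the restriction of a congruence representation to a semisimple rational subgroup is supported on that subgroup's automorphic dual. By Jacquet–Langlands and the bound $7/64$ of [BlB], its components at the complex place are trivial or decay like $\|g\|^{-2+4\cdot7/64}$. Moore's theorem excludes invariant vectors. ∎

**Lemma 2.** *If $H$ projects non-trivially to a factor with property (T), then $\mathcal E$ consists of the constants. The same holds for $\Gamma'$ if $H$ projects non-trivially to the factor in Lemma 1. If $G$ has rank one, then $\dim\mathcal E<\infty$.*

*Proof.* A representation of $H$ is tempered if a dense set of vectors has coefficients $O_\varepsilon(\|g\|^{-1+\varepsilon})$. Conversely, in a tempered representation $S$-finite vectors obey this bound, with a constant depending only on their norms and $S$-types [CHH]. Commuting unitary operators preserve these data. So we may replace $H$ by its projection to the given factor.

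After conjugation, $S$ maps to $K_1$ and $D\in\mathfrak a^+$. Since $\lambda(D)\ge1$, each $g\in H$ has $e^{\lambda(W)/2}\ge\|g\|$. The first assertion now follows from (F2) with $\mathcal O=\{\lambda\}$, or from (F3). The second follows from Lemma 1, because $H$ maps into a conjugate of the standard $\mathrm{SL}_2(\mathbb C)$.

In rank one, (F3) shows that only finitely many spherical complementary series with $\beta<1$ can contribute non-constant elements of $\mathcal E$. In such a representation, Harish-Chandra's expansion for $K$-finite vectors reads
$$\langle\pi(\exp W)v,w\rangle=\ell(v)\overline{\ell'(w)}\,T^{-\beta}+O_{v,w}(T^{-1}),$$
with linear forms $\ell,\ell'$. Thus $S$-invariant $K$-finite vectors in $\ker\ell$ are orthogonal to $\mathcal E$. By density, the representation contributes at most one dimension. ∎

**Lemma 3.** *Suppose $\dim\mathcal E<\infty$, and let $\phi\in\mathcal E$ be an eigenfunction with parameter $\beta\in(0,1)$. Then $\phi\in L^q$ for $q<2/\beta$, and*
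$$|\langle f,\phi\rangle|\ll\|f\|_1^{1-\beta}\|f\|_2^\beta.$$

*Proof.* Bounded functions are dense and $\mathcal E$ is finite-dimensional, so some bounded $S$-invariant $\chi_0$ projects to $\phi$. Put $\chi=(\sigma_2-\varphi_1(2))\chi_0$. Its projection to $\mathcal E$ is a non-zero multiple of $\phi$.

Since $\varphi_{1+i\nu}(2)-\varphi_1(2)\ll\min(1,|\nu|)$, (2) shows that the tempered part of $\sigma_T\chi$ has norm $O(1/T)$. Dividing $\sigma_T\chi$ by $\varphi_\beta(T)\asymp T^{-\beta}$ gives, for every $T\ge1$, a decomposition
$$\phi=\phi'+\phi'',\qquad\|\phi'\|_\infty\ll T^\beta,\qquad\|\phi''\|_2\ll T^{\beta-1}.$$
Hence $\mu\{|\phi|>CT^\beta\}\ll T^{-2}$, which gives the first claim. For the second, take $T=\|f\|_2/\|f\|_1$. ∎

The next lemma removes the need for the congruence subgroup conjecture.

**Lemma 4.** *Let $0\le f\in L^2(X)$. Let $G_1$ be a simple factor such that either $G=G_1$ or its Lie algebra is not $\mathfrak{su}(n,1)$.*

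*(a) Suppose $H$ projects non-trivially to $G_1$. For $R\ge2$, let $A_R$ be the average of $\pi(g)$ over $\{g\in H:\|g\|\le R\}$. Then*
$$\langle A_Rf,f\rangle\ll R^{-1}\log R\,\|f\|_2^2+\|f\|_1^2.$$

*(b) If $G_1$ has rank one and $\varrho\ge2$, then $\langle\Sigma_Tf,f\rangle\ll T^{-3/2}\|f\|_2^2+\|f\|_1^2$.*

*Proof.* Both inequalities depend only on the commensurability class of $\Gamma$. They descend from a finite cover by lifting functions. They ascend because $f\ge0$ is dominated by its sum over fibres, which has comparable norms, and the operators preserve positivity. So we may pass to $\Gamma'$ whenever Lemma 1 applies.

(a) By Lemma 2, $\dim\mathcal E<\infty$. The tempered part is bounded by (2). By Lemma 3, an eigenfunction in $\mathcal E$ contributes $\ll(\|f\|_1^2)^{1-\beta}(R^{-1}\|f\|_2^2)^\beta$, which suffices.

(b) Parameters outside $[0,\frac32]$ contribute $O(T^{-3/2}\|f\|_2^2)$. By (F3) and Lemma 1, parameters in $(0,\frac32]$ occur only if $G=G_1$. There are then finitely many eigenfunctions, each in $L^{3/\beta}$. By Hölder's inequality each contributes $\ll(\|f\|_1^2)^{1-2\beta/3}(T^{-3/2}\|f\|_2^2)^{2\beta/3}$. ∎

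## 3. An $L^p$ inequality

Tempered correlations along $u_t$ can have size $(\log t)/t$, so variance estimates lose logarithms. For $p<2$ the loss disappears. The following is an analogue of the von Bahr–Esseen inequality for martingale differences.

**Proposition 5.** *Suppose $\dim\mathcal E<\infty$, and fix $b>0$. Let $\Pi$ be the orthogonal projection onto $PL^2\ominus\mathcal E$. There is $p\in(1,2)$ such that all finite sequences $f_j\in L^2$ satisfy*
$$\Big\|\sum_j\pi(u_{bj})\Pi f_j\Big\|_p^p\ll\sum_j\|f_j\|_p^p.$$

*Proof.* Put $J=1-2^{-1/2}\pi(a_2)$.

*Step 1: an $L^2$ bound after applying $J$.* We show that
$$\Big\|\sum_j\pi(u_{bj})J\Pi f_j\Big\|_2^2\ll\sum_j\|f_j\|_2^2.\tag{3}$$
Realize the spherical principal series on $L^2(\mathbb R)$, with $s=\frac12+i\omega$ and $\omega\ge0$. Then $u_t$ acts by translation, $a_y$ acts by $F(x)\mapsto y^{-s}F(x/y)$, and the unit spherical vector $e_\omega$ is a fixed multiple of $(1+x^2)^{-s}$. Basset's integral gives
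$$|\widehat{Je_\omega}(\xi)|^2=C\cosh(\pi\omega)\,\big|K_{i\omega}(|\xi|)-K_{i\omega}(2|\xi|)\big|^2.\tag{4}$$
By Plancherel's theorem, with coefficients in the multiplicity spaces, (3) follows if the sums of (4) over progressions of step $2\pi/b$ are bounded uniformly in $\omega$.

For $\omega\le1$, the formula $K_{i\omega}(x)=\int_0^\infty e^{-x\cosh z}\cos(\omega z)\,dz$ gives
$$|K_{i\omega}(x)-K_{i\omega}(2x)|\le K_0(x)-K_0(2x)\ll e^{-x}.$$
The logarithmic singularity at $x=0$ has cancelled. For $\omega\ge1$, the standard uniform bounds [BST] give
$$\cosh(\pi\omega)K_{i\omega}(x)^2\ll\begin{cases}\omega^{-1/2}(1+|x-\omega|)^{-1/2},&0<x\le2\omega,\\ e^{-x/3},&x>2\omega.\end{cases}$$
In both cases the sums are bounded, which proves (3).

*Step 2: interpolation.* Let $R=\prod_\beta(\varphi_\beta(2)-\sigma_2)P$, where $\beta$ runs over the parameters in $\mathcal E$. This operator is bounded on $L^1$ and maps $L^2$ into $\Pi L^2$. So $(f_j)\mapsto\sum\pi(u_{bj})JRf_j$ is bounded from $\ell^pL^p$ to $L^p$ for $p=1,2$, and hence for all $p$ in between.

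By Lemma 3, $\Pi$ is bounded on $L^{p_0}$ for some $p_0<2$. Also $\|\sigma_2\Pi\|_{2\to2}\le\varphi_1(2)<\min_\beta\varphi_\beta(2)$. By Riesz–Thorin we can fix $p\in(p_0,2)$ with $\|\sigma_2\Pi\|_{p\to p}<\min_\beta\varphi_\beta(2)$. Neumann series then show that $R'=\prod_\beta(\varphi_\beta(2)-\sigma_2\Pi)^{-1}\Pi$ is bounded on $L^p$. Since $RR'=\Pi$,
$$\Big\|\sum_j\pi(u_{bj})J\Pi f_j\Big\|_p\ll\Big(\sum_j\|f_j\|_p^p\Big)^{1/p}.\tag{5}$$

*Step 3: removing $J$.* We have $1=\sum_{k\ge0}2^{-k/2}\pi(a_{2^k})J$. Writing $j=2^km+i$ gives
$$\sum_j\pi(u_{bj})\Pi f_j=\sum_{k\ge0}2^{-k/2}\pi(a_{2^k})\sum_{0\le i<2^k}\pi(u_{bi/2^k})\sum_m\pi(u_{bm})J\Pi f_{2^km+i}.$$
By (5) and Hölder's inequality in $i$, the $k$-th term has norm $\ll2^{k(1/2-1/p)}(\sum\|f_j\|_p^p)^{1/p}$. This is summable because $p<2$. ∎

**Corollary 6.** *If $\dim\mathcal E<\infty$, then (1) holds for the flow $u_{bt}$ and all $S$-invariant sets $B_j$.*

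*Proof.* The components $\Pi1_{B_j}$ contribute $O(E_I^{1/p})$. By Lemma 3 and (F4), the contribution of a non-constant eigenfunction in $\mathcal E$ has squared $L^2$-norm
$$\ll\sum_{i,j\in I}(\mu_i\mu_j)^{1-\beta/2}(1+|i-j|)^{-\beta}\ll E_I^{2-\beta}.\qquad∎$$

## 4. Proof of Theorem A

We may assume that $G$ is adjoint, and so a direct product of simple groups. Put $f_j=1_{B_j}-\mu_j$.

If the covariances are $O(|i-j|^{-\eta}\sqrt{\mu_i\mu_j})$ for some $\eta>1$, Young's inequality gives $\operatorname{Var}N_I\ll E_I$, and (1) follows. Call this the *summable case*. By (F1), it covers flows that are not quasi-unipotent.

Otherwise choose a factor $G_1$ as in Lemma 4 on which the unipotent part is non-trivial. Absorb the other components of $h_j$ into $B_j$. This preserves its measure and its $K_1$-invariance. So we may assume that $h_t\in G_1$ and that the $B_j$ are $K_1$-invariant.

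### Case 1: $G_1$ has rank one and $\varrho\ge2$

For a $K_1$-invariant set $B$ of measure $m>0$, let $\rho$ be the spectral measure of $1_B-m$. Put $M(T)=\int_{[\beta_0,3/2]}T^{-\beta}d\rho$. Lemma 4(b) at $T_0=m^{-2/3}$ gives $M(T_0)\ll m^2$. Now $(T/T_0)^{-\beta}\le(T/T_0)^{-3/2}+(T/T_0)^{-\beta_0}$, so for all $T\ge1$,
$$\int|\psi_\beta(T)|\,d\rho\ll mT^{-3/2}+m^{2-\beta_0}T^{-\beta_0}.$$
The element $h_t$ has $T\gg|t|$ [KY, Proposition 3.4]. By Cauchy–Schwarz, with $t=|i-j|\ge1$,
$$|\langle\pi(h_{i-j})f_i,f_j\rangle|\ll\prod_{k\in\{i,j\}}\big(\mu_k^{1/2}t^{-3/4}+\mu_k^{1-\beta_0/2}t^{-\beta_0/2}\big).$$
Sum using Young's inequality, and (F4) with $\gamma=(1+\beta_0)/2$ and with $\gamma=\beta_0$. This gives $\operatorname{Var}N_I\ll E_I+E_I^{(3-\beta_0)/2}+E_I^{2-\beta_0}$, which proves (1).

### Case 2: $G=\mathrm{PSL}_2(\mathbb R)$

Here $h_t=u_{bt}$ for a homomorphism sending $S$ onto $K$. Apply Corollary 6.

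### Case 3: $G_1$ has rank at least two

Let $W\in\mathfrak a^+$ be conjugate to the neutral element of a Jacobson–Morozov triple for the unipotent part. Roots take integer values on $W$, and $\lambda(W)\ge2$. The Cartan projection of $h_t$ is $(\log|t|)W+O(1)$.

Roots orthogonal to $\lambda$ are strongly orthogonal to it. So by (F2) we are in the summable case unless $\lambda(W)=2$ and every simple root orthogonal to $\lambda$ vanishes on $W$.

Those are all the simple roots but one, except in type $A_n$, where the remaining two are exchanged by the opposition involution. That involution fixes $W$, since $W$ is conjugate to $-W$. Hence $W=\lambda^\vee$, and the nilpotent generator is conjugate into $\mathfrak g_\lambda$.

By the Iwasawa decomposition it is $K_1$-conjugate into $\mathfrak g_\lambda$. After conjugating $\mathfrak a$ we may assume it lies there. Together with its image under the Cartan involution, it generates a copy of $H$ with $S$ mapping into $K_1$ and $2D=\lambda^\vee$. Now $h_t=u_{bt}c_t$, where $c_t$ is bounded and centralizes $U$.

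If $c_t$ centralizes $H$, Lemma 2 and Corollary 6 finish the proof. In general we need a Hölder estimate in the spirit of Lafforgue [La].

**Lemma 7.** *Let $\Omega\subset G_1$ be compact, $|t|\ge2$, and $g\in\Omega u_t\Omega$. Let $e,e'$ be within $O(1/|t|)$ of the identity. Uniformly over the non-trivial positive definite spherical functions $\Phi$ of $G_1$,*
$$|\Phi(ege')-\Phi(g)|\ll|t|^{-11/10}.$$

*Proof.* We may take $t$ large and positive. Write $\Phi(g)=\langle\sigma(g)w,w\rangle$, with Laplace eigenvalue $\Lambda^2$.

Suppose $\Lambda\le t^{1/2}$. First derivatives of $w$ have norm $O(\Lambda)$ and span a $K_1$-module of bounded dimension. By (F2), the difference is $O(t^{-1}\Lambda t^{-1+\varepsilon})$, which suffices.

Suppose $\Lambda>t^{1/2}$. We bound each of the two terms separately. We have $g\in K_1a_yzK_1$, where $y\asymp t^2$ and $z\in\exp(\ker\lambda)$ centralizes $H$. The restriction $\sigma|_H$ is tempered. If $\rho$ is the $H$-spectral measure of $w$, then (2) gives
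$$|\Phi(g)|\ll t^{-1}\log t\int(1+|\nu|)^{-1/2}\,d\rho(\nu).$$

Take $s=c\Lambda^{-1/2}$ with $c$ small. Then $\varphi_{1+i\nu}(e^{x/2})\ge\frac12$ for $|\nu|\le\Lambda^{1/2}$ and $0\le x\le s$. By [BP, Theorem 2], $\Phi(\exp Y)\ll(1+\Lambda\|Y\|)^{-1/2}$ for bounded $Y\in\mathfrak a$. Therefore
$$\rho\{|\nu|\le\Lambda^{1/2}\}\le4\Big\|\frac1s\int_0^s\sigma(a_{e^x})w\,dx\Big\|^2\ll(\Lambda s)^{-1/2}\ll\Lambda^{-1/4}.$$
So $|\Phi(g)|\ll t^{-9/8}\log t$. The same argument applies to $ege'$. ∎

Let $\mathfrak g(i)$ be the eigenspaces of $\mathrm{ad}(2D)$. The centralizer of $U$ is the semidirect product of the centralizer of $H$ and $N=\exp(\mathfrak g(1)\oplus\mathfrak g(2))$. Write $c_j=n_jl_j$, with $n_j\in N$ and $l_j$ centralizing $H$, both bounded. Then
$$N_I-E_I=\sum_{j\in I}\pi(u_{bj})\pi(l_j)f_j+\sum_{j\in I}d_j,\qquad d_j=\pi(u_{bj})(\pi(n_j)-1)\pi(l_j)f_j.$$
Corollary 6 bounds the first sum.

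For bounded $n=\exp(Y_1+Y_2)$ with $Y_i\in\mathfrak g(i)$, put $Y=[V,Y_1+\frac12Y_2]$. Then $\mathrm{Ad}(u_t)(Y/t)=Y_1+Y_2+Y/t$. Hence $nu_t=eu_te'$ with $e,e'$ within $O(1/|t|)$ of the identity.

Now $\langle d_i,d_j\rangle$ is a sum of four terms $\langle\pi(l_j^{-1}nu_{b(i-j)}l_i)f_i,f_j\rangle$, with signs $+,-,-,+$ and bounded $n\in N$. By Lemma 7 and the spectral decomposition, replacing each $n$ by $1$ costs $O(|i-j|^{-11/10}\sqrt{\mu_i\mu_j})$. After this replacement the four terms cancel. Thus $\|\sum d_j\|_2^2\ll E_I$, and (1) is proved.

### The consequences

For (a), let $n_k$ be the first $n$ with $E_{[1,n]}\ge k^{4/\delta}$. By (1), the error at $n_k$ exceeds $E_{[1,n_k]}^{1-\delta/2}$ with probability $O(k^{-2})$. Apply the Borel–Cantelli lemma, and use monotonicity of $N_{[1,n]}$ between consecutive $n_k$.

For (b), trivially $\mu\{\tau_B\le n\}\le n\mu(B)$, while (1) gives $\mu\{\tau_B>n\}\ll(n\mu(B))^{-\delta}$. Apply these bounds to the union and to the intersection, respectively, of the $B_t$ with measure in $[2^{-k-1},2^{-k})$. Almost surely, for all large $k$, all those sets satisfy
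$$k^{-2}2^k\le\tau_{B_t}(x)\le k^{2/\delta}2^k.\qquad∎$$

The lower bound just proved holds for every monotone family and every flow. So only upper bounds remain to be proved in Theorems B and C.

## 5. Proof of Theorem B

Let $\mathcal C$ be the centralizer of $H$ in $G$. We use only that $h_t=u_tc_t$ with $c_t\in\mathcal C$, and not that $c_t$ is bounded.

### A criterion

Let $0\le f\le1_B$ and $m=\int f\,d\mu\le\frac12$. Suppose that for each small $\varepsilon>0$ there is a positive measure $\rho$ on $[\beta_0,1-\varepsilon]$ such that $M(t)=\int t^{-\beta}d\rho$ satisfies
$$|\langle\pi(u_tc)f,f\rangle-m^2|\ll_\varepsilon M(t)+mt^{-1+2\varepsilon}\qquad(t\ge1,\ c\in\mathcal C),\tag{6}$$
$$M(1/m)\ll_\varepsilon m^{2-2\varepsilon}.\tag{7}$$
Then $M(t)\ll m^{2-2\varepsilon}\big((tm)^{-1}+(tm)^{-\beta_0}\big)$. So for $n\ge1/m$, the variance of $\sum_{j\le n}\pi(h_j)f$ is $\ll n^{3\varepsilon}(nm)^{2-\beta_0}$. Given $\eta>0$, Chebyshev's inequality with $\varepsilon$ small yields
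$$\mu\{\tau_B>m^{-1-\eta}\}\ll_\eta m^{\eta\beta_0/2}.\tag{8}$$

### Part (a)

Take $f=1_B$, and let $\rho$ be its spectral measure restricted to $[\beta_0,1-\varepsilon]$. Since $\pi(c)$ commutes with $H$, (6) follows from the bounds on $\varphi_\beta$. Also $\langle A_Rf,f\rangle\ge M(R)-O(mR^{-1+2\varepsilon})$, so Lemma 4(a) with $R=1/m$ gives (7). Now (8) and the dyadic argument at the end of Section 4 give the logarithm law.

### Coefficients with one derivative

Part (b) needs an estimate that involves only the derivative $V$. We use the differential equation method of Ratner [Ra]. Put $|v|=\|v\|+\|Vv\|$.

**Lemma 8.** *Let $\sigma$ be a unitary representation of $H$ without invariant vectors, on which the Casimir operator is scalar. Let $v,w$ be smooth vectors and $t\ge1$. If $\sigma$ is a multiple of a complementary series with $\beta\le1-\varepsilon$, then*
$$\langle\sigma(u_t)v,w\rangle=t^{-\beta}Q_\beta(v,w)+O_\varepsilon(t^{-1}|v||w|).$$
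*Here $Q_\beta$ is a positive semidefinite Hermitian form, invariant under unitary operators commuting with $\sigma$, and $Q_\beta(v,v)\ll_\varepsilon|v|^2$. In all other cases, $\langle\sigma(u_t)v,w\rangle\ll_\varepsilon t^{-1+2\varepsilon}|v||w|$.*

*Proof.* Normalize $|v|=|w|=1$. Put $n_t=\begin{pmatrix}0&t\\-1/t&0\end{pmatrix}$ and $\Phi(s)=\langle\sigma(n_{e^s})v,w\rangle$. Since $u_t=\bar u_{1/t}n_t\bar u_{1/t}$,
$$\langle\sigma(u_t)v,w\rangle=\Phi(\log t)+O(1/t).$$

Write the Casimir operator $D^2-D+UV$ as $(\kappa^2-1)/4$. The complementary series has $\kappa=1-\beta\in(0,1)$. Otherwise $\kappa$ is imaginary, zero, or a positive integer. Using $n_{e^s}=n_1e^{-2sD}$ and $\mathrm{Ad}(n_t)U=-t^{-2}V$, we find that $\Psi=e^s\Phi$ satisfies
$$\Psi''-\kappa^2\Psi=F(s),\qquad F(s)=-4e^{-s}\langle\sigma(n_{e^s})Vv,Vw\rangle=O(e^{-s}).$$
Moreover $\Psi=O(1)$ on $[0,1]$.

Suppose $\kappa^2<\varepsilon^2$. The particular solution $\int_0^s\kappa^{-1}\sinh(\kappa(s-z))F(z)\,dz$ is $O((1+s)e^{\varepsilon s})$. So is every homogeneous solution bounded on $[0,1]$. For $|\kappa|\le2\pi$ this holds because its initial data are bounded, and for larger $|\kappa|$ it holds by periodicity.

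Suppose $\kappa\ge\varepsilon$. The particular solution $-(2\kappa)^{-1}\int_0^\infty e^{-\kappa|s-z|}F(z)\,dz$ is $O_\varepsilon(1)$, and it differs from $\Psi$ by $Qe^{\kappa s}+Q'e^{-\kappa s}$. If $\kappa\ge1$, Howe–Moore forces $Q=0$, and then $Q'=O(1)$. If $\kappa<1$, evaluation at $s=0,1$ gives $Q,Q'=O_\varepsilon(1)$. This proves the estimates.

Finally, $Q_\beta(v,w)=\lim t^\beta\langle\sigma(n_t)v,w\rangle$ has the stated invariance. It is Hermitian because $n_t^{-1}=-n_t$ and $-1$ acts trivially. It is semidefinite because
$$0\le\Big\|\int_0^T\sigma(u_t)v\,dt\Big\|^2=\frac{2Q_\beta(v,v)}{(1-\beta)(2-\beta)}T^{2-\beta}+O(T\log T).\qquad∎$$

### Part (b)

Let $G_r$ be the $r$-ball about the identity, so that $Z_r=ZG_r$. For fixed $C$ and small $r$ we have
$$\mu(Z_{Cr})\ll\mu(Z_r),\qquad \mathrm{Leb}\{s\in[0,1]:xu_s\in Z_{Cr}\}\ll r\quad(x\in X).\tag{9}$$
The first bound holds because boundedly many right translates of $G_r$ cover $G_{Cr}$. For the second, cover $Z$ by finitely many charts in which the hypersurface is the zero set of a function whose $U$-derivative is bounded below. By Fubini's theorem, $\mu(Z_r)\ll r$.

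Mollify $1_{Z_{r/2}}$ to get a smooth $f$ with $1_{Z_{r/4}}\le f\le1_{Z_r}$ and first derivatives $O(1/r)$. Then $m=\int f\asymp\mu(Z_r)$. We verify (6) and (7).

*Step 1: shearing.* For $t\ge1$ and $c\in\mathcal C$,
$$\mu\{x\in Z_r:xu_tc\in Z_r\}\ll m(t^{-1}+r).\tag{10}$$
To prove this, substitute $xa_{1+s}$ for $x$ and average over $s\in[0,r]$. Since $a_{1+s}u_tc=u_tc\,u_{st}\,a_{1+s}$, the two conditions force $x\in Z_{Cr}$ and $(xu_tc)u_{st}\in Z_{Cr}$. By (9), the latter holds for a set of $s$ of measure $\ll r(1+rt)/t$. This gives (10).

As $m\ll r$, (10) proves (6) for $t\le1/r$. From now on let $t\ge1/r$.

*Step 2: averaging along the flow.* Let $F(t)=\langle\pi(u_tc)f,f\rangle$. Differentiating $u_{yt}=a_yu_ta_y^{-1}$ at $y=1$ gives
$$tF'(t)=-\langle\pi(u_tc)Df,f\rangle-\langle\pi(u_tc)f,Df\rangle.$$
By (10), $F'=O(m/t)$ on $[t-1,t+1]$. Put
$$g=\int_0^1\pi(u_s)f\,ds,\qquad v=\pi(a_r)g.$$
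Then
$$F(t)=\langle\pi(u_tc)g,g\rangle+O(m/t)=\langle\pi(u_{rt}c)v,v\rangle+O(m/t).$$
By (9), the function $\int_0^1\pi(u_s)1_{Z_r}\,ds$ is $O(r)$ pointwise, so its squared norm is $O(rm)$. Up to a constant it dominates both $g$ and $r|Vg|$. Since $Vv=r\pi(a_r)Vg$, we get $|v|^2\ll rm$.

*Step 3: spectral expansion.* Decompose $v-m$ under the Casimir operator. Both $H$ and $c$ act fibrewise. Define $\rho$ by integrating $r^{-\beta}Q_\beta(v_\beta,v_\beta)$ over the fibres with $\beta\in[\beta_0,1-\varepsilon]$.

Apply Lemma 8 at time $rt\ge1$. The total error is $\ll(rt)^{-1+2\varepsilon}rm\le mt^{-1+2\varepsilon}$. Since $|Q_\beta(cv_\beta,v_\beta)|\le Q_\beta(v_\beta,v_\beta)$, we obtain (6). For $c=1$ we obtain
$$\langle\pi(u_{rt})v,v\rangle=m^2+M(t)+O(mt^{-1+2\varepsilon}).\tag{11}$$

*Step 4: positivity.* Let $v^+=\pi(a_r)\int_0^1\pi(u_s)1_{Z_{Cr}}\,ds$. For $C$ large, $\pi(\bar u_x)v\le v^+$ whenever $|x|\le1$. By (9), $\|v^+\|_1\ll m$ and $\|v^+\|_2^2\ll rm$. We have
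$$\langle\pi(u_z)v,v\rangle\le\langle\pi(\bar u_xu_z\bar u_y)v^+,v^+\rangle\qquad(|x|,|y|\le1).$$
Haar measure in these coordinates is $|z|\,dx\,dz\,dy$, and the norm ball of radius $R$ in $H$ has volume $\asymp R^2$.

Take $T=\max(1/m,1/r)\asymp1/m$ and average (11) over $t\in[T,2T]$. For some $R\asymp r/m$ with $R\ge2$, this gives
$$M(1/m)\ll\langle A_Rv^+,v^+\rangle+m^{2-2\varepsilon}.\tag{12}$$
By Lemma 4(a), the first term on the right is $\ll m^2\log(1/m)$. This proves (7).

Since $m\ll r$, the bounds (8) are summable along $r=2^{-k}$. The Borel–Cantelli lemma, monotonicity and (9) complete the proof. ∎

## 6. Proof of Theorem C

Take $Z=\{x_0\}$ and $f$ as above, so that $m\asymp r^{\dim G}$.

If the flow is not quasi-unipotent, the result is known (compare [Ga, Ke]). Indeed, (F1) bounds the correlation at time $j$ by $O(\min(m,r^{-C}e^{-cj}))$. The variance up to time $n$ is then $O(nm\log(1/r))$, which suffices. Non-exceptional quasi-unipotent flows are covered by Theorem B(b).

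In the remaining case the flow is unipotent and non-trivial on a factor $\mathfrak{sl}_2(\mathbb R)$. An upper bound for hitting times of balls may be proved on a finite cover. By arithmeticity we may therefore assume the following:

- $G=H\times G'$ is a product of copies of $\mathrm{SL}_2(\mathbb R)$ and $\mathrm{SL}_2(\mathbb C)$;
- $h_t=u_tc_t$ with $c_t\in G'$;
- $\Gamma$ lies in the norm one group of an order, of our choice, in a quaternion algebra over a number field $k$.

Write $\dim G'=3n$, so that $R\asymp r^{-2-3n}$ in (12). Lemma 4(a) was used only to bound the right side of (12). We replace it by a count in the style of Sarnak–Xue [SX].

Lift $x_0$ to $G$ and put $x_1=x_0a_r^{-1}$. Let $H_R$ be the norm ball in $H$. The function $v^+$ is supported in the image of $x_1(H_C\times G'_{Cr})$, after enlarging $C$. Its $G'_r$-translates are dominated by a function of the same form with a larger $C$. Averaging over $G'_r$ and unfolding gives
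$$\langle A_Rv^+,v^+\rangle\ll\frac{m^2\,\mathcal N}{R^2r^{3n}},\qquad\mathcal N=\#\{\gamma\in\Gamma:x_1^{-1}\gamma x_1\in H_{C'R}\times G'_{C'r}\}.$$
It suffices to show that $\mathcal N\ll_\varepsilon R^{2+\varepsilon}r^{3n}$ for every $\varepsilon>0$.

We use two standard counts.

- A product of intervals and discs in $\prod_{v\mid\infty}k_v$ contains $O(1+\text{volume})$ points of a fixed fractional ideal.
- By the divisor bound and the unit theorem, a non-zero element has $O(R^\varepsilon)$ representations as a product of two elements, or as a norm from a fixed quadratic extension. Here all elements lie in fixed fractional ideals and have conjugates of size $R^{O(1)}$.

For $\gamma$ counted by $\mathcal N$, the number $\operatorname{tr}\gamma-2=-\det(\gamma-1)$ is $O(R)$ at the place of $H$. It is $O(r^2)$ at the places of $G'$ and $O(1)$ at the compact places. So there are $O(Rr^{2n})$ possible traces.

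*Division algebras.* Here $X$ is compact, so we may take $x_1$ in a fixed compact set. Use an order with a standard basis $1,\mathbf i,\mathbf j,\mathbf{ij}$, and write $\gamma=z_1+z_2\mathbf j$ with $z_1,z_2\in k(\mathbf i)$. The $\mathbf i$-coordinate of $z_1$ has $O(Rr^n)$ possible values. With the trace it determines $z_1$, and hence the relative norm of $z_2$. This leaves $O(R^\varepsilon)$ choices for $z_2$, as required.

*The split case.* Take $\Gamma\subset\mathrm{SL}_2(\mathcal O_k)$, where $[k:\mathbb Q]=n+1$. Reduction theory gives $x_1=\gamma_0q\,\mathrm{diag}(y,1/y)\,\omega$. Here $\gamma_0\in\mathrm{SL}_2(\mathcal O_k)$, $q$ lies in a fixed finite subset of $\mathrm{SL}_2(k)$, $y\ge1$ is the same at all places, and $\omega$ is bounded.

The row vector $z=(0,1)q^{-1}\gamma_0^{-1}$ is non-zero and has bounded denominators. Hence
$$y^{-(n+1)}\asymp\prod_{v\mid\infty}\|zx_1\|_v^{[k_v:\mathbb R]}\gg r^{1/2},$$
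so $y^{2(n+1)}\ll1/r$.

Write $(\gamma_0q)^{-1}\gamma(\gamma_0q)=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. The entries lie in a fixed fractional ideal. The numbers $a-1$, $d-1$, $b/y^2$ and $cy^2$ are $O(R)$ at the place of $H$ and $O(r)$ elsewhere. Counting $a$ and the trace gives $O(R^2r^{3n})$ pairs $(a,d)$.

If $ad\ne1$, the equation $bc=ad-1$ has $O(R^\varepsilon)$ solutions. If $ad=1$, there are $O(R^\varepsilon)$ pairs $(a,d)$. Then one of $b,c$ vanishes, and the other has $\ll y^{2(n+1)}Rr^n\ll Rr^{n-1}\ll R^2r^{3n}$ possible values. This proves the bound on $\mathcal N$. ∎

## 7. Transversality cannot be dropped

Let $X$ be the space of unimodular lattices of row vectors in $\mathbb R^2$, with the flow $u_t$. Let $Z$ consist of the lattices containing a primitive vector $(0,y)$ with $1\le y\le2$. This is a compact surface tangent to the flow, and $\mu(Z_r)\asymp r$.

If $\Lambda u_j\in Z_r$, then $\Lambda$ contains a non-zero vector $(x,y)$ with $|x|\ll r$ and $|y|\ll1+jr$. By Siegel's mean value theorem, for a.e. $\Lambda$ all non-zero vectors satisfy $|x|(1+|y|)^{1+\varepsilon}\gg_{\Lambda,\varepsilon}1$. Therefore
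$$\liminf_{r\to0}\frac{\log\tau_{Z_r}(\Lambda)}{-\log\mu(Z_r)}\ge2\quad\text{for a.e. }\Lambda.$$
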